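# Provable Lindbladian Fitting for Noisy Gates, and a Hardness Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of finding a Lindbladian whose exponential reproduces a tomographic estimate of a weakly noisy gate. Liu, Seddon, Kohler, Onorati and Cubitt proved that logarithm search succeeds when the data are exact and the ideal transfer matrix has no eigenvalue $-1$. For noisy data, and for gates such as CNOT and ISWAP, their methods are heuristic. We give a polynomial-time algorithm with a guarantee for every gate and for noisy data. Up to an arbitrarily small tolerance, its residual is at most $\epsilon+2.2\,\xi^2$. Here $\epsilon$ is the statistical error and $\xi$ measures the part of the dissipation that resonates with the gate. Without resonance the algorithm finds the best fit near the ideal generator. A second algorithm has residual $O(\epsilon)$ whenever the noise contains a depolarising component of order $\xi^2$. We then show that the quadratic term is unavoidable. For every gate at the resonance threshold, acting beside an idle register of growing size, the exact fit is NP-hard under arbitrarily weak noise, and the exponent $2$ is optimal unless P = NP.

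## 1 Introduction

Process tomography describes a noisy gate by a transfer matrix $E$. A Lindbladian $L$ with $e^L\approx E$ is more informative, because it separates coherent errors from dissipation. Finding one is a nonconvex problem. Two features of gate characterisation should help: the ideal generator $L_0$ is known, and the true generator $L^*$ is close to it.

Liu et al. [1] built practical algorithms on these features. Their Theorem 3.1 shows that the principal logarithm solves the problem when $E=e^{L^*}$ exactly and $\|L^*-L_0\|$ is small compared with $\pi-\rho(L_0)$, where $\rho$ is the spectral radius. This excludes all finite-shot data. It also excludes CNOT, ISWAP and the Pauli and Hadamard gates, for which $\rho(L_0)=\pi$. For those gates they propose the Alternating Projections heuristic, and they leave formal guarantees as an open problem.

This paper supplies such guarantees through different algorithms, and determines how far they can be pushed in polynomial time.

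### 1.1 Related Works

**Logarithm search.** This approach originates in [2, 3]. It was extended to perturbed degenerate spectra in [4], by random sampling of eigenbases. Repeated negative eigenvalues give a continuum of real logarithms [5], and this is the difficulty with CNOT. Cubitt, Eisert and Wolf [3] proved that the general Markovianity problem is NP-hard, by encoding 1-in-3-SAT in the integer branch of the logarithm. A weak-noise promise removes that source of hardness. In our reduction all the encoded candidates have the same eigenvalues, and the hardness lies in the eigenvectors.

**Linearisation and direct optimisation.** Linearising about the ideal gate gives a convex problem [6, 7, 8]. Sugiyama [8] identifies the condition under which the linearisation is singular, and leaves such gates open. Parvaiz et al. [9] use the moment hierarchy to certify optima of polynomial approximations to the fitting objective. We know of no earlier polynomial-time algorithm whose residual is provably compared with the best fit, for noisy data and gates such as CNOT.

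**Learning from chosen times.** Recent algorithms learn many-body Lindbladians with strong guarantees [10, 11], including under state preparation and measurement (SPAM) errors [12]. They choose their own short evolution times. Here there is one snapshot, at the gate time.

**Borrowed tools.** Our iteration is the modified Gauss–Newton, or prox-linear, method [13, 14]. Its general theory gives stationary points. What we add is a penalty under which it reaches a global optimum. The correction in Section 3.1.2 is a Newton step for the matrix logarithm; see [15] for this and for the matrix functional calculus. Quadratic optimisation over unit-modulus vectors is known to be NP-hard [16], and Appendix C uses a simple gap version of that fact.

### 1.2 Main Results

Let $\epsilon=\|E-e^{L^*}\|$, and let $\xi$ be the norm of the resonant part of $L^*$, defined in Section 2.2. Coherent errors do not contribute to $\xi$ for any of the gates considered in [1].

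1. **A guarantee for every gate** (Theorem 3.1). Under explicit weak-noise conditions, $O(\log(1/\eta))$ semidefinite programs give $\|e^L-E\|\le\epsilon+2.2\,\xi^2+\eta$. The constants do not depend on the dimension $d$. When $\xi=0$, this is the "Success 1" criterion of [1], up to $\eta$.

2. **Exact fitting at resonance** (Theorem 3.3). If $L^*$ has margin $3\xi^2$ inside the Lindblad cone, the residual can be made $O(\epsilon)$. For exact data we obtain an exact Lindbladian logarithm, even when $E$ has repeated negative eigenvalues.

3. **A matching hardness result** (Theorem 3.4). For every gate with $\rho(L_0)=\pi$, tensored with an idle register, it is NP-hard to reach residual $\epsilon+c\,\xi^2/d^3$ near $L_0$. Thus, among principal generators, weak-noise fitting is solvable in polynomial time when $\rho(L_0)<\pi$ and NP-hard when $\rho(L_0)=\pi$.

We also record a second-order guarantee for gate sets with SPAM errors (Proposition 3.6). Section 2 fixes notation, Section 3 states the algorithms and results, and the appendices contain the main proofs.

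## 2 Background and Notation

### 2.1 Lindblad Generators

A linear map on $d\times d$ matrices is identified with the $d^2\times d^2$ matrix
$$L_{pq,rs}=\langle p|\,L(|r\rangle\langle s|)\,|q\rangle .$$
We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. The Choi matrix $L^\Gamma$ has the entry $L_{pq,rs}$ in row $(p,r)$ and column $(q,s)$. Let $\omega_\perp$ project onto the orthogonal complement of $\sum_p|p,p\rangle$.

By [2], $L$ is a Lindbladian if and only if it preserves Hermiticity, satisfies $\operatorname{tr}L(\rho)=0$ for all $\rho$, and obeys $\omega_\perp L^\Gamma\omega_\perp\succeq0$. The last condition has two consequences.

- **(P1)** The principal submatrix of $L^\Gamma$ on the pairs $(p,r)$ with $p\ne r$ is positive semidefinite.
- **(P2)** The Hermitian matrix $\ell_{pq}=L_{pq,pq}$ is positive semidefinite on vectors whose entries sum to zero.

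A Lindbladian has *margin* $\lambda$ if $\omega_\perp L^\Gamma\omega_\perp\succeq\lambda\omega_\perp$. The depolarising generator $\mathcal D(\rho)=\operatorname{tr}(\rho)I/d-\rho$ has margin $1/d$, and $\|\mathcal D\|<d$.

### 2.2 Resonant Entries

Let $L_0=-i[H_0,\cdot\,]$. The *width* $w=\rho(L_0)$ is the difference between the extreme eigenvalues of $H_0$. In an eigenbasis of $H_0$, the matrix $L_0$ is diagonal with entries $i\Omega_\alpha$, where the *frequencies* $\Omega_\alpha$ are differences of energies.

The derivative of the exponential at $L$ is
$$J_Lz=\int_0^1e^{sL}\,z\,e^{(1-s)L}\,ds .$$
At $L_0$ it multiplies the entry $z_{\alpha\beta}$ by a number of modulus $|\operatorname{sinc}((\Omega_\alpha-\Omega_\beta)/2)|$, where $\operatorname{sinc}x=\sin x/x$.

Fix $\sigma\in(0,1]$, and call an entry *resonant* if this modulus is less than $\sigma$. Let $\Pi$ be the orthogonal projection that keeps the resonant entries, and put $\xi(L)=\|\Pi L\|$. Then $\Pi L_0=0$ and
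$$\|J_{L_0}z\|\ge\sigma\|z-\Pi z\|. \tag{1}$$

The table lists natural choices of $\sigma$. The number $k$ counts the real resonant parameters of a Hermiticity-preserving map.

| Gate | $w$ | $\sigma$ | $k$ |
|---|---|---|---|
| $I\otimes I$, $T\otimes I$, $\sqrt X\otimes I$, or any gate with $w<\pi$ | $<\pi$ | $\operatorname{sinc}w$ | 0 |
| ISWAP | $\pi$ | $\operatorname{sinc}(3\pi/4)$ | 2 |
| CNOT | $\pi$ | $2/\pi$ | 18 |
| $X\otimes H$ | $\pi$ | $2/\pi$ | 32 |

A commutator $[K,\cdot\,]$ connects only frequencies that differ by at most $w$. So if $w<2\pi$ and $\sigma\le\operatorname{sinc}(w/2)$, as in every row, then $\Pi$ annihilates all Hamiltonian terms. In that case $\xi(L)$ is at most the norm of the dissipator. Jump operators that commute with $H_0$ also contribute nothing to $\xi$.

Fix a noise radius $\delta>0$ and put
$$\kappa=e^\delta,\qquad \mathcal W=\{L\text{ Lindbladian}:\|L-L_0\|\le\delta\}.$$

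**Lemma 2.1.** *For $L,L'\in\mathcal W$ and every matrix $z$,*
$$\|(J_L-J_{L'})z\|\le\kappa\|L-L'\|\,\|z\|,\qquad \|e^{L'}-e^L-J_L(L'-L)\|\le\tfrac\kappa2\|L'-L\|^2 .$$

*Proof.* Since $L_0$ is anti-Hermitian, the Hermitian part of $L$ has norm at most $\delta$. Hence $\|e^{sL}\|_{\rm op}\le e^{|s|\delta}$. Duhamel's formula gives $\|e^{sL}-e^{sL'}\|_{\rm op}\le se^{s\delta}\|L-L'\|$ for $s\ge0$. Inserting this into the integral for $J$ proves the first bound. Integrating the first bound along the segment from $L$ to $L'$ proves the second. ∎

## 3 Algorithms and Their Limits

### 3.1 The Lindbladian Fitting Problem

Given $E$, the goal is a Lindbladian with small residual
$$f(L)=\|e^L-E\|.$$
We compare the output with an arbitrary $L^*\in\mathcal W$. This may be the true generator, in which case $f(L^*)$ is the statistical error, or it may be the minimiser of $f$ on $\mathcal W$.

#### 3.1.1 The Penalised Gauss–Newton Method

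By (1), the data control the non-resonant entries to first order. In the remaining directions we supply curvature through a small penalty.

> **Algorithm 1.**
> **Input:** $E$; $L_0$; a number of steps $T$; a closed convex set $\mathcal C\subseteq\mathcal W$ (default $\mathcal W$); a matrix $Z$ in the range of $\Pi$ (default $0$).
>
> For $i=0,\dots,T-1$, let $L_{i+1}$ minimise
> $$\|e^{L_i}+J_{L_i}(L-L_i)-E\|+\tfrac\kappa2\|L-L_i\|^2+2\kappa\|\Pi L-Z\|^2$$
> over $L\in\mathcal C$. **Return** $L_T$.

For the sets $\mathcal C$ used below, each step is a semidefinite program. No eigendecomposition of $E$, branch enumeration or random restart is needed.

**Theorem 3.1.** *Let $L^*\in\mathcal C$ satisfy $f(L^*)\le\epsilon$ and $\|\Pi L^*-Z\|\le\delta$. Suppose that*
$$\kappa\delta\le\sigma/10,\qquad \kappa\epsilon\le\sigma^2/10. \tag{2}$$
*Then for every $T\ge1$,*
$$f(L_T)\le\epsilon+2\kappa\|\Pi L^*-Z\|^2+(24/25)^{T-1}\kappa\delta^2 .$$
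*For $T=1$ the bound holds without (2). With $T=1$ and the penalty omitted, $f(L_1)\le\epsilon+\kappa\delta^2$.*

The proof, including the effect of inexact solves, is in Appendix A. Condition (2) implies $\kappa<1.1$. With the default inputs the residual is therefore at most $\epsilon+2.2\,\xi(L^*)^2+\eta$ after $O(\log(1/\eta))$ steps. The algorithm is not told $\epsilon$ or $\xi(L^*)$. For CNOT, (2) holds with $\delta=0.059$ and $\epsilon\le0.038$.

**Corollary 3.2.** *Assume (2), let $L^*\in\mathcal W$ have $f(L^*)\le\epsilon$, and let $0<\eta\le\kappa\delta^2$.*

*(a) If $\Pi=0$, in particular if $w<\pi$ and $\sigma=\operatorname{sinc}w$, then Algorithm 1 finds $L\in\mathcal W$ with*
$$f(L)\le\min_{\mathcal W}f+\eta,\qquad \|L-L^*\|\le\frac{2\epsilon+\eta}{0.9\,\sigma},$$
*in time polynomial in $d$ and $\log(1/\eta)$.*

*(b) For fixed $k$, the bound $f(L)\le\min_{\mathcal W}f+\eta$ is reached with $O((\delta/\sqrt\eta)^k)$ runs of Algorithm 1.*

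*Proof.* For the residual in (a), apply Theorem 3.1 to a minimiser of $f$. Next, $e^L-e^{L^*}$ is the average of $J(L-L^*)$ over the segment joining the two generators. By (1) and Lemma 2.1, its norm is at least $(\sigma-\kappa\delta)\|L-L^*\|$. This gives the second bound.

For (b), let $Z$ range over a $\sqrt{\eta/(4\kappa)}$-net of the ball of radius $\delta$ in the $k$ resonant parameters, and keep the best output. For one value of $Z$, the penalty at the minimiser is at most $\eta/2$. ∎

**Remark.** The radius in (2) is smaller than that in the noiseless theorem of [1]. For small $\epsilon$, a warm start recovers their whole range. Under their hypothesis the eigenvalues of $L^*$ have imaginary parts in $(-\pi,\pi)$ [1, Lemma C.1]. So $J_{L^*}$ is invertible, and the projection $\hat L$ of the principal logarithm of $E$ onto the Lindblad cone tends to $L^*$ as $\epsilon\to0$.

The proof of Theorem 3.1 uses only (1) and Lemma 2.1. Both hold with centre $\hat L$, with $\Pi=0$, with $\sigma$ the least singular value of $J_{\hat L}$, and with $\kappa=e^{\delta+\mu}$, where $\mu\ge0$ bounds the Hermitian part of $\hat L$. Choosing $\kappa\delta=\sigma/10$ then gives residual at most $\epsilon+\eta$ for all sufficiently small $\epsilon$.

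#### 3.1.2 The Commutator Correction

Every logarithm of $E$ commutes with $E$, and this is a linear condition. If an approximate fit $\hat L$ satisfies it, then $\hat L+\log(e^{-\hat L}E)$ is an exact logarithm. A margin in $\hat L$ can absorb the correction. Put $R=w+\delta$.

> **Algorithm 2.**
> **Input:** $E$; $L_0$; an error bound $\epsilon\ge0$; a margin $\lambda>0$.
>
> 1. Let $\mathcal C$ consist of the $L\in\mathcal W$ that have margin $\lambda$ and satisfy $\|[L,E]\|\le2R\epsilon$.
> 2. Run Algorithm 1 on $\mathcal C$ with $Z=0$ until $(24/25)^{T-1}\kappa\delta^2\le\lambda/20$. Call the output $\hat L$.
> 3. Compute the principal logarithm $K=\log(e^{-\hat L}E)$.
> 4. **Return** $\hat L+\theta K$, where $\theta=\min\{1,\lambda/\|K\|\}$.

**Theorem 3.3.** *Assume (2), and let $E$ be a channel. Suppose that some $L^*\in\mathcal W$ has $f(L^*)\le\epsilon$ and margin $\lambda\ge3\,\xi(L^*)^2$. Then Algorithm 2 returns a Lindbladian $L$ with*
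$$\|e^L-E\|\le2(R+1)\epsilon .$$
*In particular, $e^L=E$ when $\epsilon=0$.*

The proof is in Appendix B. No eigenvalue gap of $E$ enters the bound. The margin hypothesis holds if the noise includes depolarisation at rate $3d\,\xi^2$, which is of second order in the dissipation.

#### 3.1.3 Hardness at Resonance

Fix a Hermitian matrix $h$ of width exactly $\pi$, with eigenvalues and eigenvectors computable in polynomial time. Let $\pi-\gamma$ be its largest frequency below $\pi$. For CNOT, $\gamma=\pi$, and for ISWAP, $\gamma=\pi/2$. We consider the gate together with an idle register, so that $H_0=h\otimes I_m$ and $d=m\dim h$.

**Theorem 3.4.** *There is $c>0$, depending only on $h$, with the following property. From an instance of positive 1-in-3-SAT one can compute in polynomial time a power of two $m$, of polynomial size, and, for any rational $0<t\le c/d^2$, polynomially many digits of a matrix $E$ such that:*

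*(a) if the instance is satisfiable, then $E=e^{L^*}$ for a Lindbladian with $\|L^*-L_0\|\le td^2/c$ and $\xi(L^*)\le t\sqrt{2d}$;*

*(b) otherwise, $\|e^L-E\|>ct^2/d^2$ for every Lindbladian with $\|L\|_{\rm op}\le\pi+\gamma/2$.*

The proof is in Appendix C. The norm bound in (b) admits every Lindbladian within distance $\gamma/2$ of $L_0$, while the noise in (a) is as weak as we please.

**Corollary 3.5.** *Fix $\delta>0$, and consider polynomial-time algorithms for the gates $h\otimes I_m$ whose outputs are Lindbladians with $\|L\|_{\rm op}\le\pi+\gamma/2$. Unless P = NP, no such algorithm guarantees any of the residuals*
$$\epsilon+\frac{c\,\xi^2}{4d^3},\qquad \epsilon+\mathrm{poly}(d)\,\xi^{2+a}\ \ (a>0),\qquad \mathrm{poly}(d)\,\epsilon$$
*for all channels $E$ within $\epsilon$ of some $e^{L^*}$ with $L^*\in\mathcal W$, where $\xi=\xi(L^*)$.*

*Proof.* Take $t$ to be a sufficiently small inverse polynomial in $d$. Round $E$ to a rational map that preserves Hermiticity and trace, with exponentially small error. Then mix in an exponentially small multiple of the completely depolarising channel. In case (a) the result is a channel, and each listed guarantee puts $e^L$ within $0.7\,ct^2/d^2$ of the original $E$. In case (b) no admissible output achieves this. Running the algorithm with a time limit and testing its output therefore decides the instance. ∎

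The margin in Theorem 3.3 also has the right order in $\xi$. Adding $\lambda d\,\mathcal D$ to $L^*$ gives it margin $\lambda$, leaves $\xi$ unchanged, and moves its exponential by $O(\lambda d^2)$. Hence residual $O(\epsilon)$ remains NP-hard under a promised margin $c'\xi^2/d^5$, for a small enough constant $c'$.

Corollaries 3.2(a) and 3.5 together give the threshold stated in Section 1.2.

### 3.2 The Gate Set Lindbladian Fitting Problem

With SPAM errors, the data are a Gram matrix $\tilde g$ and probability matrices $\tilde P_i$. The objective in [1] is
$$f_{\max}=\max_i\|B\tilde g^{-1}\tilde P_iB^{-1}-e^{L_i}\|,$$
where the columns of $B$ describe the preparations. Write $B=(1+X)B_0$, with $B_0$ the ideal preparation matrix, and set
$$E_i=B_0\tilde g^{-1}\tilde P_iB_0^{-1},\qquad A_0=\tilde gB_0^{-1}.$$

Let $\delta<1$. Call a point *$\tau$-admissible* if:

- $\|X\|\le\delta$ and the columns of $B$ are states;
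- each $L_i$ lies in the set $\mathcal W$ of its gate;
- $A_0(1+X)^{-1}$ is within $\tau$ of the convex set of matrices whose rows are measurement effects.

The linearised approach of [6] then has the following guarantee.

**Proposition 3.6.** *Put $a=\|A_0\|_{\rm op}/(1-\delta)$ and $b=\max_i\|E_i\|_{\rm op}/(1-\delta)$. If a $\tau$-admissible point exists, one semidefinite program returns a $(\tau+2a\delta^2)$-admissible point whose objective exceeds the $\tau$-admissible optimum by at most $(\kappa+4b)\delta^2$.*

*Proof.* Replace $(1+X)E_i(1+X)^{-1}$ by $E_i+[X,E_i]$. The error is $\|[X,E_i]X(1+X)^{-1}\|\le2b\delta^2$. Linearise each exponential at its ideal generator, with error at most $\kappa\delta^2/2$. Replace $A_0(1+X)^{-1}$ by $A_0(1-X)$, with error at most $a\delta^2$, and relax $\tau$ by the same amount.

The resulting program is convex, and every $\tau$-admissible point is feasible for it. Each error is paid once at the optimum and once at the output. ∎

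## 4 Conclusions

Near a known gate, Lindbladian fitting can be solved up to the statistical error plus a term quadratic in the resonant dissipation. That term vanishes below the threshold $\rho(L_0)=\pi$. At the threshold, a second-order depolarising component gives residual $O(\epsilon)$, but in general the term cannot be avoided unless P = NP.

These results have limits. The radius in (2) is conservative: at the noise strengths simulated in [1], the explicit bound that applies is generally only the one-step bound $\epsilon+e^\delta\delta^2$. We have not tested the algorithms numerically. The hardness theorem concerns growing dimension, and it does not cover generators on distant branches of the logarithm. The upper and lower bounds on the coefficient of $\xi^2$ differ by a factor of order $d^3$.

# Appendix

## A Analysing the Penalised Gauss–Newton Method

We may take $\epsilon=f(L^*)$. Put $p(L)=\|\Pi L-Z\|^2$ and $F=f+2\kappa p$. Let $\Phi_L$ be the function minimised in the step that starts from $L$. By Lemma 2.1,
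$$F(L')\le\Phi_L(L')\le F(L')+\kappa\|L'-L\|^2 . \tag{3}$$

**Lemma A.1.** *Under the hypotheses of Theorem 3.1, let $L\in\mathcal C$, and suppose that $\Delta=F(L)-F(L^*)$ lies in $[0,\kappa\delta^2]$. Then*
$$\min_{\mathcal C}\Phi_L\le F(L^*)+\tfrac{24}{25}\Delta .$$

*Proof.* Write
$$z=L^*-L,\qquad q=\kappa\|z\|^2,\qquad a=\|\Pi z\|,\qquad r=e^L-E,\qquad v=J_Lz,\qquad m=\|r+v\|.$$
Lemma 2.1 gives $|m-\epsilon|\le q/2$. Set
$$b=\tfrac45f(L)+\tfrac15m,\qquad G=b-\|r+v/5\|\ge0 .$$

We use the identity
$$\|\tfrac45x+\tfrac15y\|^2=\tfrac45\|x\|^2+\tfrac15\|y\|^2-\tfrac4{25}\|x-y\|^2 .$$
Apply it to the matrices $r,r+v$ and to the numbers $f(L),m$, and subtract. This gives
$$2bG\ge b^2-\|r+v/5\|^2=\tfrac4{25}\big(\|v\|^2-(f(L)-m)^2\big). \tag{4}$$

The same identity evaluates the penalty at $L+z/5\in\mathcal C$. Since $b\le\frac45f(L)+\frac15\epsilon+\frac q{10}$, we obtain
$$\Phi_L(L+z/5)-F(L^*)\le\tfrac45\Delta+\tfrac q{10}+\tfrac q{50}-\tfrac{8}{25}\kappa a^2-G
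=\tfrac{24}{25}\Delta+\tfrac1{25}\big(3q-4(\Delta+2\kappa a^2)\big)-G .$$

If $\Delta+2\kappa a^2\ge\frac34q$, we are done. Assume instead that $\Delta+2\kappa a^2<\frac34q$. It then suffices to prove $G\ge\frac3{25}q$.

In this case $z\neq0$ and $a^2<\frac38\|z\|^2$. By (1), Lemma 2.1 and (2),
$$\|v\|\ge\big(\sqrt{5/8}\,\sigma-\kappa\delta\big)\|z\|\ge0.69\,\sigma\|z\| .$$

Since $p(L^*)\le\delta^2$, we have $|p(L)-p(L^*)|\le a^2+2\delta a$. Also $q\le2\kappa\delta\|z\|$. Therefore
$$|f(L)-m|\le\Delta+2\kappa a^2+4\kappa\delta a+\tfrac q2\le\tfrac54q+4\kappa\delta a\le4.95\,\kappa\delta\|z\|\le\tfrac12\sigma\|z\| .$$

Finally, $f(L)\le F(L^*)+\Delta\le\epsilon+3\kappa\delta^2$ and $m\le\epsilon+2\kappa\delta^2$. So $\kappa b\le0.13\,\sigma^2$ by (2). Substituting the three estimates into (4) gives
$$G\ge\frac4{25}\cdot\frac{0.69^2-0.25}{0.26}\,q>\frac3{25}\,q . \qquad ∎$$

*Proof of Theorem 3.1.* By (3),
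$$F(L_1)\le\Phi_{L_0}(L^*)\le F(L^*)+\kappa\delta^2 .$$
This step uses no smallness assumption, and it holds with or without the penalty.

For $i\ge1$ we have $F(L_{i+1})\le\Phi_{L_i}(L_i)=F(L_i)$. As long as $F(L_i)-F(L^*)$ is nonnegative, Lemma A.1 and (3) reduce it by a factor $24/25$. Once it is negative, it stays negative. Since $f\le F$, the theorem follows. ∎

**Inexact solves.** Suppose each program is solved to additive accuracy $\tau\le\sigma^2/(100\kappa)$, and a step after the first is rejected if it increases $F$. Then $\Delta\le\kappa\delta^2+\tau$ throughout. The bound $0.13$ becomes $0.14$, and the last inequality of Lemma A.1 still holds. The final residual increases by at most $25\tau$.

Consider the real space of Hermiticity-preserving, trace-annihilating maps. In this space $\mathcal W$ contains the ball of radius $\delta/(2d^2)$ about $L_0+\delta\mathcal D/(2d)$. The ellipsoid method [17] therefore solves each program in time polynomial in $d$, $\log(1/\delta)$ and $\log(1/\tau)$. The same applies in Algorithm 2 when $L^*$ satisfies the inequalities defining $\mathcal C$ with slack $\tau$.

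## B Analysing the Commutator Correction

*Proof of Theorem 3.3.* We have $[L^*,E]=[L^*,E-e^{L^*}]$ and $\|L^*\|_{\rm op}\le R$. Hence $L^*\in\mathcal C$. Theorem 3.1 and $\kappa<1.1$ give
$$f(\hat L)\le\epsilon+\tfrac{2.2}{3}\lambda+\tfrac1{20}\lambda\le\epsilon+0.784\,\lambda .$$
The same theorem gives $f(\hat L)\le\epsilon+3\kappa\delta^2$, so $\kappa f(\hat L)\le0.13$.

Let $N=e^{-\hat L}E-1$. Then $\|N\|\le\kappa f(\hat L)\le0.13$. The power series for $K=\log(1+N)$ yields
$$\|K\|\le\frac{\kappa f(\hat L)}{0.87}\le\min\{0.15,\ 1.27\,\epsilon+\lambda\},\qquad
\|[\hat L,K]\|\le\frac{\|[\hat L,N]\|}{0.87}\le\frac{2\kappa R\epsilon}{0.87}.$$

The map $N$ preserves Hermiticity and annihilates the trace, and so does $K$. Moreover $\|(\theta K)^\Gamma\|_{\rm op}\le\|\theta K\|\le\lambda$, and $\hat L$ has margin $\lambda$. Hence $\hat L+\theta K$ is a Lindbladian.

Differentiating $e^{(1-s)(\hat L+K)}e^{s\hat L}e^{sK}$ in $s$ gives
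$$E-e^{\hat L+K}=\int_0^1e^{(1-s)(\hat L+K)}\,[e^{s\hat L},K]\,e^{sK}\,ds .$$
Since $\|[e^{s\hat L},K]\|\le se^{s\delta}\|[\hat L,K]\|$, it follows that
$$\|E-e^{\hat L+K}\|\le\tfrac12\kappa e^{0.15}\|[\hat L,K]\|\le2R\epsilon .$$

Finally, $(1-\theta)\|K\|\le1.27\,\epsilon$. Therefore
$$\|e^{\hat L+K}-e^{\hat L+\theta K}\|\le\kappa e^{0.15}\cdot1.27\,\epsilon\le2\epsilon .$$
Adding the last two bounds proves the theorem. ∎

## C Proof of the Hardness Theorem

We construct generators $L_x$, indexed by vectors of phases, which all have the same exponential. Exactly those $x$ that encode solutions give Lindbladians. We then show that any approximate fit is close enough to this family to reveal a solution.

Throughout, constants in $O(\cdot)$ depend only on $h$. Let $\mathbb T^n$ be the set of vectors with unit-modulus entries. Write $\hat x=x/\sqrt n$, and let $o=(1,\dots,1)^T/\sqrt n$.

### C.1 Encoding the Instance in Phases

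An instance of positive 1-in-3-SAT has $n_1$ Boolean variables and $n_2$ clauses, each consisting of three distinct variables. It asks for an assignment with exactly one true variable in each clause. This problem is NP-complete [18].

**Lemma C.1.** *For any $n\ge\max\{2n_1+1,\,n_1+n_2\}$ one can construct an $n\times n$ matrix $Q\succeq0$ with $\operatorname{tr}Q\le1/2$ such that:*

- *if the instance is satisfiable, then $Qx=0$ for some $x\in\mathbb T^n$;*
- *otherwise, $\hat x^\dagger Q\hat x\ge1/(1200n^2)$ for all $x\in\mathbb T^n$.*

*Proof.* Let $\zeta=e^{2\pi i/3}$. Use one reference coordinate $x_1$, and two further coordinates $x_v,x_{v'}$ for each variable $v$. Let the rows of $S$ be the linear forms
$$x_1+x_v+x_{v'}\quad\text{for each variable},\qquad x_{v_1}+x_{v_2}+x_{v_3}-(\zeta+2\bar\zeta)x_1\quad\text{for each clause}.$$
Then $\|S\|^2=3n_1+6n_2\le6n$. Put $Q=S^\dagger S/(12n)$.

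Given a solution, set $x_v=\zeta$ for true variables and $x_v=\bar\zeta$ for false ones. Set $x_{v'}=\bar x_v$, and set all other coordinates to $1$. Then $Sx=0$.

Conversely, suppose $\|Sx\|<0.1$, and normalise $x_1=1$. Then $|1+x_v|\in(0.9,1.1)$. Since $|1+e^{i\phi}|=2|\cos(\phi/2)|$, the number $x_v$ lies within $0.12$ of $\zeta$ or $\bar\zeta$. Round accordingly. A clause with $s$ true variables then satisfies $\sqrt3\,|s-1|\le0.1+0.36$, so $s=1$. ∎

Define
$$A_+=2I-Q,\qquad A_-=I-\tfrac12oo^\dagger,\qquad C(x)=\begin{pmatrix}A_+&\operatorname{diag}(x)\\ \operatorname{diag}(\bar x)&A_-\end{pmatrix}.$$
Since $A_-^{-1}=I+oo^\dagger$, the Schur complement of $A_-$ in $C(x)$ is $I-Q-\hat x\hat x^\dagger$. Hence $C(x)\succeq0$ when $Qx=0$. For every $x\in\mathbb T^n$, the vector $\phi=(\hat x,-2o)$ satisfies
$$\|\phi\|^2=5,\qquad \phi^\dagger C(x)\phi=-\hat x^\dagger Q\hat x . \tag{5}$$

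### C.2 A Family of Generators with a Common Exponential

Shift the energies of $H_0=h\otimes I_m$ into $[0,\pi]$. Choose $m$ so that the ground space has dimension $n+1$, with $n$ as in Lemma C.1. Take an eigenbasis in which $|0\rangle,\dots,|n\rangle$ span the ground space, and let $|u\rangle$ be one basis vector of energy $\pi$. Put
$$\alpha=\operatorname{tr}A_+\in[n+1,2n],\qquad \Lambda=\operatorname{diag}(1,\dots,n),\qquad \nu=\sqrt{\pi^2+t^2}-\pi .$$
For $t\le1$ we have $t^2/7\le\nu\le t^2$.

Define the diagonal matrix
$$G=-iH_0+\sum_{j=1}^n\big(i\nu-\tfrac{tj}2\big)|j\rangle\langle j|-\tfrac{t\alpha}2|u\rangle\langle u| ,$$
and call its diagonal entries $g_p$. For $x\in\mathbb T^n$ let
$$\begin{aligned}L_x(\rho)=G\rho+\rho G^\dagger&+t\sum_{j,l=1}^n\Big((A_+)_{jl}\,\rho_{uu}|j\rangle\langle l|+(A_-)_{jl}\,\rho_{jl}|u\rangle\langle u|+(\Lambda-A_-)_{jl}\,\rho_{jl}|0\rangle\langle0|\Big)\\&+t\sum_{j=1}^n\Big(x_j\rho_{uj}|j\rangle\langle u|+\bar x_j\rho_{ju}|u\rangle\langle j|\Big).\end{aligned}$$

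This is of Lindblad form, apart from the question of positivity. Its Hamiltonian is $H_0-\nu\sum_{j\ge1}|j\rangle\langle j|$. The jump operators $|j\rangle\langle u|$ and $|u\rangle\langle j|$ have coefficient matrix $tC(x)$. The jump operators $|0\rangle\langle j|$ have coefficient matrix $t(\Lambda-A_-)\succeq0$. So $L_x$ is a Lindbladian whenever $Qx=0$. Inspection of the entries gives
$$\|L_x-L_0\|=O(td^2),\qquad \xi(L_x)=t\sqrt{2n}.$$

Let $V$ be the span of the matrix units of frequency $\pm\pi$, and let $P$ be the orthogonal projector onto $V$. Both $V$ and $V^\perp$ are invariant under $L_x$, and the action on $V^\perp$ does not depend on $x$.

For $0\le j\le n$, put
$$V_j=\operatorname{span}\{|j\rangle\langle u|,\ |u\rangle\langle j|\},\qquad \mu_j=t(\alpha+j)/2 .$$
On $V_0$ the generator is $-\mu_0I+\operatorname{diag}(i\pi,-i\pi)$. On $V_j$ with $j\ge1$ it is
$$-\mu_jI+\begin{pmatrix}i(\pi+\nu)&tx_j\\ t\bar x_j&-i(\pi+\nu)\end{pmatrix}.$$
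The second matrix squares to $-\pi^2I$. Hence $e^{L_x}=-e^{-\mu_j}I$ on every $V_j$. Each remaining matrix unit in $V$ is an eigenvector of $L_x$. Its eigenvalue does not depend on $x$ and has real part in $[-tn/2,0]$.

Thus $E=e^{L_x}$ is the same for all $x\in\mathbb T^n$. It can be computed in polynomial time to the required precision, using $x=(1,\dots,1)$. This proves Theorem 3.4(a).

### C.3 Every Approximate Fit Reveals a Solution

Let $L$ be a Lindbladian with
$$\|L\|_{\rm op}\le\pi+\gamma/2,\qquad \|e^L-E\|\le\eta=\vartheta t^2,\qquad \vartheta=c/d^2 .$$
We show that the instance is satisfiable if $c$ is small enough.

**Step 1: algebraic constraints.** Choose disjoint discs of radius $2r$ about the distinct eigenvalues of $e^{L_0}$. On the disc about $-1$, set $\psi(z)=\log(-z)$ and $\chi(z)=1$. On the other discs, set $\psi(z)=\log z$ and $\chi(z)=0$. All logarithms are principal. Take $r=r(h)$ small enough that $\psi$ is holomorphic on each disc and differs from its value at the centre by at most $\gamma/4$.

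For small $c$, both $E$ and $e^L$ are within $r/2$ of the unitary matrix $e^{L_0}$. Their resolvents are then bounded by $2/r$ on the concentric circles of radius $r$. Cauchy's formula gives
$$\|\psi(e^L)-\psi(E)\|+\|\chi(e^L)-\chi(E)\|=O(\eta),$$
and all four matrices have operator norm $O(1)$.

We have $\chi(E)=P$. The matrix $M=\psi(E)$ equals $L_x$ on $V^\perp$. It is diagonal on $V$ and equals $-\mu_jI$ on $V_j$. Since $\alpha\ge n+1$, the number $-\mu_j$ is at distance at least $t/2$ from every diagonal entry of $M$ on $V$ outside $V_j$.

The function $y(\lambda)=\lambda-\psi(e^\lambda)$ is locally constant near the spectrum of $L$. At an eigenvalue $\lambda$ there are two cases.

- If $\chi(e^\lambda)=0$, then $y\in2\pi i\mathbb Z$ and $|y|\le(\pi+\gamma/2)+(\pi-\gamma)+\gamma/4<2\pi$. So $y=0$.
- If $\chi(e^\lambda)=1$, then $y\in i\pi+2\pi i\mathbb Z$ and $|y|\le\pi+3\gamma/4<3\pi$. So $y=\pm i\pi$.

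Therefore $Y'=L-\psi(e^L)$ satisfies
$$Y'=\chi(e^L)Y'\chi(e^L),\qquad Y'^2=-\pi^2\chi(e^L),\qquad [Y',\psi(e^L)]=0 .$$
For $Y=L-M$ it follows that
$$\|Y-PYP\|+\|Y^2+\pi^2P\|+\|[Y,M]\|=O(\eta). \tag{6}$$
In particular, the $V^\perp$ block of $L$ agrees with that of $L_x$ up to $O(\eta)$.

**Step 2: two-dimensional blocks.** Consider the entries of $Y$ that connect some $V_j$ to its orthogonal complement. By (6) and the separation $t/2$, they have total Frobenius norm $O(\eta/t)=O(\vartheta t)$.

Put $y_j=Y_{ju,ju}$ and $z_j=Y_{ju,uj}=L_{ju,uj}$. Hermiticity preservation gives $Y_{uj,ju}=\bar z_j$. The $(ju,ju)$ entry of $Y^2$ is thus $y_j^2+|z_j|^2+O(\vartheta^2t^2)$. By (6),
$$y_j=\pm i\sqrt{\pi^2+|z_j|^2}+O(\eta),\qquad 0\le j\le n . \tag{7}$$

**Step 3: positivity fixes $|z_j|$.** The entries $L_{00,uu}$ and $L_{uu,00}$ are $O(\eta)$, because they vanish for $L_x$. Applying (P1) to the pairs $(0,u)$ and $(u,0)$ gives $z_0=O(\eta)$. Hence $y_0=\pm i\pi+O(\eta)$.

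Now fix $j\ge1$ and apply (P2). We have $\ell_{pq}=g_p+\bar g_q+O(\eta)$ whenever $|p\rangle\langle q|\in V^\perp$. Also $\ell_{ju}=-\mu_j+y_j$ and $\ell_{0u}=-\mu_0+y_0$. The Gram matrix of the vectors $|j\rangle-|0\rangle$ and $|u\rangle-|0\rangle$ under $\ell$ has diagonal entries
$$\ell_{jj}+\ell_{00}-2\operatorname{Re}\ell_{j0}=O(\eta),\qquad \ell_{uu}+\ell_{00}-2\operatorname{Re}\ell_{0u}=O(\eta).$$
Its off-diagonal entry is
$$\ell_{ju}-\ell_{j0}-\ell_{0u}+\ell_{00}=y_j-y_0-i\nu+O(\eta).$$
This Gram matrix is positive semidefinite, so
$$y_j=y_0+i\nu+O(\eta).$$

If $y_0$ were near $-i\pi$, we would have $|y_j|=\pi-\nu+O(\eta)$. For small $c$ this contradicts (7), because $\nu\ge t^2/7$. Therefore $y_j=i(\pi+\nu)+O(\eta)$. Comparing with (7) gives $|z_j|^2=t^2+O(\eta)$, that is,
$$|z_j|=t\,(1+O(\vartheta)).$$

**Step 4: reading off the solution.** Define $x\in\mathbb T^n$ by $x_j=z_j/|z_j|$. Consider the principal submatrix of $L^\Gamma$ on the pairs $(j,u)$ and $(u,j)$ with $1\le j\le n$.

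Its diagonal blocks have entries $L_{jl,uu}$ and $L_{uu,jl}$. By Step 1 they are $tA_++O(\eta)$ and $tA_-+O(\eta)$. Its upper off-diagonal block has entries $L_{ju,ul}$. By Steps 2 and 3, it is within $O(\vartheta t)$ of $t\operatorname{diag}(x)$ in operator norm.

The submatrix is therefore $tC(x)+O(\vartheta t)$ in operator norm, and it is positive semidefinite by (P1). Equation (5) gives
$$\hat x^\dagger Q\hat x=O(\vartheta)=O(c/d^2).$$
For small $c$ this is less than $1/(1200n^2)$. By Lemma C.1 the instance is satisfiable, which proves Theorem 3.4(b). ∎
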